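\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{co}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\begin{document}
\title{Tiling and multiplicity for Julia sets by counting fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a subhyperbolic rational map of degree $d$, and let $K$ be the
attractor of $d$ lifts of $f^{-1}$ to a covering surface. Kameyama proved
that if $K$ has positive measure, then it tiles the lifted Julia set, and
the associated coding map is almost $n$-to-one for some $n$. We give a
short proof of both theorems in their full generality. We consider those
fibers of the covering which meet $K$ in the fewest points. By the
pigeonhole principle, these points form a relatively open set on which the
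$d$ lifts are injective and have disjoint images. This replaces the Baire
category theorem, the measure estimates for overlaps, ergodicity and
mixing.
\end{abstract}

\maketitle

\section{Introduction}

A point of a repeller can be specified by a sequence of inverse branches,
and hence by a sequence of symbols. For a rational map there is no
preferred way to label the branches, so one Julia set has many codings.
This paper is concerned with two theorems about these codings.

Let $f$ be a subhyperbolic rational map of degree $d\ge2$ with Julia set
$J$, and let $\phi:\tilde S\to S$ be the universal covering of its
orbifold. A geometric coding tree in the sense of Przytycki \cite{Pr}
gives a coding map $\pi:\Sigma\to J$ from the full shift on $d$ symbols.
It also gives contractions $g_1,\dots,g_d$ of $\tilde S$ with
$f\circ\phi\circ g_i=\phi$, and therefore an attractor
$K=\bigcup_ig_i(K)$. Write $\mu$ for the measure of maximal entropy of
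$f$, $\tilde\mu$ for its lift to $\tilde S$, and $m$ for the uniform
Bernoulli measure on $\Sigma$. Extending the theory of integral
self-affine tiles due to Kenyon \cite{Ken} and Lagarias and Wang
\cite{LW1}, \cite{LW2}, Kameyama \cite{Ka} proved the following.

\medskip

\noindent{\bf Tiling Theorem} (Theorem \ref{thm:tile}).
If $\tilde\mu(K)>0$, then for some set $T$ of deck transformations the
sets $t(K)$, $t\in T$, have union $\phi^{-1}(J)$ and pairwise
$\tilde\mu$-null intersections.

\medskip

\noindent{\bf Multiplicity Theorem} (Theorem \ref{thm:mult}).
The number $n=\tilde\mu(K)$ is an integer, and $\#\pi^{-1}(x)=n$ for
$\mu$-almost every $x$. If $n>0$, then $\#\pi^{-1}\pi(\omega)=n$ for
$m$-almost every $\omega$.

\medskip

We prove these theorems for all the coverings treated in \cite{Ka}, not
only the universal one, and with no restriction on the coding tree.

The proof in \cite{Ka}, \S5 combines several tools. Ergodicity shows that
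$\pi$ is onto, and the Baire category theorem then gives an interior point
of $K$. A comparison of measures shows that the maps $g_i$, which need not
be invertible, are injective on $K$ with disjoint images up to null sets.
Blowing up $K$ around an interior periodic point produces the tiling.
Strong mixing makes the multiplicity constant, and the uniqueness of
self-similar measures transfers this from $\mu$ to $m$.

We keep the blow-up, which goes back to the self-affine case
(\cite{Ken}, \cite{LW1}), and replace the other steps by one count. Let
$n$ be the \emph{least} number of points of $K$ over a point of $J$ which
is not postcritical, and suppose it is attained at $x$. The maps $g_i$
send the $n$ points over $x$ to at most $dn$ points. These are all the
points of $K$ over the $d$ preimages of $x$, of which there are at least
$dn$. So no two images coincide, and the minimum is attained again at
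every preimage. Minimality also prevents any of the $n$ points from
disappearing when $x$ moves, so they are interior points of $K$. Both
theorems follow in a few lines, with explicit exceptional sets.

Minimizing a fiber count is an old idea. It underlies the degree and the
magic words of a finite-to-one factor code (\cite{LM}, \S9.1). The closest
work we know is that of Bondarenko and Kravchenko \cite{BK}, who apply it
to the nucleus of a contracting self-similar group. They find that the
minimum is attained on an open set of full measure, and deduce that the
tile in Nekrashevych's limit $G$-space \cite{Ne} has integer measure and
gives a multiple tiling. Their digits form a coset transversal, which
corresponds to coding trees whose first $d$ edges end at distinct points.
For self-affine tiles, An and He (\cite{AH}, \S3) compare cardinalities in
the analogue of our map (\ref{eq:count}), but they do so almost everywhere
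and take the tiling theorem as known. Our observation is that the count can
be made first, directly on $K$, with no measure, group or automaton, and
that it then supplies both the interior and the separation needed for the
tiling.

Section \ref{sec:def} sets up the attractor and the coding map, and
Section \ref{sec:ex} illustrates the count. Section \ref{sec:set} deals
with the measures and the deck transformations. The two theorems are
proved in Section \ref{sec:tile}. No result of \cite{Ka} is used in the
proofs. The facts about rational maps that we quote are labeled
(F1)--(F3).

\section{Definition}\label{sec:def}

In this section we define the objects which appear in the theorems.
Throughout, $f$ is a rational map of degree $d\ge2$ which is
\emph{subhyperbolic}: every critical orbit is finite or converges to an
attracting cycle.

\begin{defi}
Let $P$ be the closure of the union of the forward orbits of the critical
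values, and let $S$ be the Riemann sphere with the attracting periodic
points removed. We put $J'=J-P$.
\end{defi}

We use the following classical facts.
\begin{itemize}
\item[(F1)] $J$ is a nonempty perfect compact set with $f^{-1}(J)=J$. If
$U$ is a nonempty relatively open subset of $J$, then $f^k(U)=J$ for some
$k\ge1$ (\cite{Mi}, \S4 and Corollary 14.2).
\item[(F2)] The Fatou set is the union of the attracting basins. The
orbifold metric is a complete length metric on $S$ with the following
property. For every path $\gamma$ of finite length in $S$ there are $C>0$
and $\lambda<1$ such that, for all $k$, the lifts of $\gamma$ by $f^k$
have length at most $C\lambda^k$ (\cite{Mi}, \S19, in particular Theorem
19.6 and its proof).
\end{itemize}
The set $P\cap J$ is finite, so $J'$ is open and dense in $J$. Since $P$
is forward invariant and contains the critical values, every point of $J'$
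has $d$ distinct preimages, all of them in $J'$.

\begin{defi}
A \emph{lifted system} consists of a connected Riemann surface $\tilde S$,
a holomorphic branched covering $\phi:\tilde S\to S$ which is unbranched
over $S-P$, and holomorphic maps $g_1,\dots,g_d:\tilde S\to\tilde S$ with
$f\circ\phi\circ g_i=\phi$. Here ``branched covering'' means that each
point of $S$ has a disc neighborhood over which every component of the
preimage is mapped like $\zeta\mapsto\zeta^e$ on the unit disc, for some
$e\ge1$. We write $\tilde J=\phi^{-1}(J)$. Note that
$g_i(\tilde J)\subset\tilde J$.
\end{defi}

From now on a lifted system is fixed.

\begin{nota}
Put $W_k=\{1,\dots,d\}^k$ and $\Sigma=\{1,\dots,d\}^{\mathbb N}$, and let
$\sigma$ be the shift on $\Sigma$. The first $k$ symbols of
$\omega\in\Sigma$ form the word $\omega|k$. For $u=u_1\cdots u_k\in W_k$
we put $g_u=g_{u_1}\circ\dots\circ g_{u_k}$, so that
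\begin{equation}\label{eq:lift}
f^k\circ\phi\circ g_u=\phi .
\end{equation}
\end{nota}

The attractor is obtained in the usual way (cf.\ \cite{Hu} and \cite{Ka},
\S2).

\begin{pro}\label{pro:attr}
The limit $\tilde\pi(\omega)=\lim_{k\to\infty}g_{\omega|k}(z)$ exists, does
not depend on $z\in\tilde S$, and defines a continuous map
$\tilde\pi:\Sigma\to\tilde J$.
\end{pro}

\begin{proof}
Measure a path in $\tilde S$ by the length of its projection. As $\phi$ is
a branched covering, this gives a complete metric compatible with the
topology. Join two points $y,z$ by a path of finite length. By
(\ref{eq:lift}) and (F2), the distance between $g_u(y)$ and $g_u(z)$ is at
most $C\lambda^k$ for all $u\in W_k$. Taking $y=g_1(z),\dots,g_d(z)$, we
see that $g_{\omega|k}(z)$ converges uniformly in $\omega$. Taking $y$
arbitrary, we see that the limit is independent of $z$. Finally,
$\phi(g_{\omega|k}(z))\in f^{-k}(\phi(z))$, and these sets cannot
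accumulate in an attracting basin since $\phi(z)\in S$.
\end{proof}

\begin{defi}
The compact set $K=\tilde\pi(\Sigma)$ is the \emph{attractor}, and
$\pi=\phi\circ\tilde\pi:\Sigma\to J$ is the \emph{coding map}. For every
$k\ge1$ we have
\begin{equation}\label{eq:self}
\tilde\pi(\omega)=g_{\omega|k}(\tilde\pi(\sigma^k\omega)),\qquad
K=\bigcup_{u\in W_k}g_u(K),\qquad f^k\circ\pi=\pi\circ\sigma^k .
\end{equation}
\end{defi}

\begin{rem}\label{rem:radial}
The systems of \cite{Ka} are of this kind. There one starts from a
\emph{radial} $r$, that is, paths $l_1,\dots,l_d$ in $S-P$ from a point
$\bar x$ to preimages of $\bar x$, not necessarily distinct. The covering
$\phi$ corresponds to a subgroup $N\subset\pi_1(S-P,\bar x)$ which contains
the subgroup $N^\rho$ defining the universal orbifold covering. It is
required that $N$ be \emph{invariant}. This is the lifting criterion for
the existence of maps $g_i$ with $f\circ\phi\circ g_i=\phi$ and
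$g_i(\tilde x)=\tilde l_i(1)$, where $\tilde l_i$ is the lift of $l_i$
from the basepoint $\tilde x$. The path
$$\tilde l_{\omega_1}\cdot(g_{\omega_1}\circ\tilde l_{\omega_2})\cdot
(g_{\omega_1\omega_2}\circ\tilde l_{\omega_3})\cdots$$
ends at $\tilde\pi(\omega)$, and by (\ref{eq:lift}) it projects to the
branch $\omega$ of the geometric coding tree. So $\pi$ is the map $\pi_r$
of \cite{Ka}, whichever $N$ is used.
\end{rem}

\section{Examples}\label{sec:ex}

These examples are only illustrations and are not used in the proofs.

\subsection{}
Take $f(z)=z^4$, $\phi(z)=e^{2\pi iz}$, and the four maps
$z\mapsto(z+a)/4$ with $a\in\{0,1,8,9\}$, a familiar nonstandard digit set
(see \cite{LW2}). Then $K=[0,1]\cup[2,3]$. There are four points of $K$
over $1$, and two over every other point of the unit circle. The smallest
fibers make up the open set $(0,1)\cup(2,3)$, which contains its four
images as disjoint subsets. The integer translates of $K$ cover almost
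every point of $\mathbb R$ twice, and the translates by
$\{-1,0\}+4\mathbb Z$ form a tiling.

\subsection{}
Take $f(z)=z^2-2$, $\phi(z)=2\cos\pi z$, $g_1(z)=z/2$ and $g_2(z)=z/2+1$
(cf.\ \cite{Ka}, \S3). Then $K=[0,2]$. There are two points of $K$ over
each point of $J'=(-2,2)$, but only one over $-2$. Thus the postcritical
points must be left out when we take the minimum.

\section{Further setting}\label{sec:set}

In this section we record the one property of the measure and the one
property of deck transformations that we need.

\begin{itemize}
\item[(F3)] The measure of maximal entropy $\mu$ is an $f$-invariant Borel
probability measure on $J$, and for every Borel set $A$ and every $k\ge1$,
$$\mu(A)=d^{-k}\int\#\bigl(A\cap f^{-k}(x)\bigr)\,d\mu(x),$$
where preimages are counted with multiplicity (\cite{Ly}, \cite{FLM}).
\end{itemize}

\begin{defi}
The \emph{lift} of $\mu$ is the Borel measure on $\tilde S$ given by
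$$\tilde\mu(B)=\int\#\bigl(B\cap\phi^{-1}(x)\bigr)\,d\mu(x).$$
Equivalently, $\tilde\mu(B)=\mu(\phi(B))$ whenever $\phi$ is injective on
the Borel set $B$. We denote by $m$ the measure on $\Sigma$ for which the
symbols are independent and uniformly distributed.
\end{defi}

\begin{defi}
Let $\Gamma$ be the group of deck transformations of $\phi$. As for any
branched covering, it acts properly discontinuously, and it acts freely
over $S-P$. We call $\phi$ \emph{normal} if $\Gamma$ is transitive on every
fiber. This holds for the universal orbifold covering, and more generally
whenever the subgroup $N$ of Remark \ref{rem:radial} is normal.
\end{defi}

The next statement is a version of one in \cite{Ka}, \S4, where it is
proved by means of fundamental groups.

\begin{pro}\label{pro:deck}
Suppose $\phi$ is normal. If $u,v\in W_k$ and $g_v(y)=g_u(z)$, then there
is $t\in\Gamma$ with $t(z)=y$ and $g_v\circ t=g_u$.
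\end{pro}

\begin{proof}
The map $g_v$ is nonconstant, hence open. So there are distinct points
$z_j\to z$ and points $y_j\to y$ with $g_v(y_j)=g_u(z_j)$. By
(\ref{eq:lift}), $\phi(y_j)=\phi(z_j)$, and thus $y_j=t_j(z_j)$ for some
$t_j\in\Gamma$. By proper discontinuity, one element $t$ occurs infinitely
often among the $t_j$. Then $t(z)=y$, and $g_v\circ t=g_u$ by the identity
theorem.
\end{proof}

\section{Julia tiling}\label{sec:tile}

In this section we count fibers and deduce the two theorems. For $x\in J$
the set $K_x=K\cap\phi^{-1}(x)$ is compact and discrete, hence finite. Put
$$n=\min_{x\in J'}\#K_x,\qquad U=\{x\in J'\,|\,\#K_x=n\},\qquad
V=K\cap\phi^{-1}(U).$$
The case $n=0$ is allowed.

\begin{pro}\label{pro:key}\
\begin{enumerate}
\item $f^{-1}(U)\subset U$, and for every $k\ge1$ the map
$(u,z)\mapsto g_u(z)$ is an injection from $W_k\times V$ into $V$.
\item $U$ is open in $J$, and $V$ is open in $\tilde J$.
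\item $\mu(U)=1$.
\end{enumerate}
\end{pro}

\begin{proof}
(1): Let $x\in U$. Since $K=\bigcup_ig_i(K)$ and
$f\circ\phi\circ g_i=\phi$, the map
\begin{equation}\label{eq:count}
\{1,\dots,d\}\times K_x\longrightarrow\bigsqcup_{y\in f^{-1}(x)}K_y,
\qquad(i,z)\longmapsto g_i(z),
\end{equation}
is well defined and onto. The left side has $dn$ elements. The right side
consists of $d$ sets with at least $n$ elements each. Hence the map is
bijective, and every $y\in f^{-1}(x)$ lies in $U$. In particular
$g_i(V)\subset V$. If $g_i(z)=g_j(z')$ with $z,z'\in V$, then
$\phi(z)=\phi(z')$ by (\ref{eq:lift}), and so $(i,z)=(j,z')$ by the
bijectivity. This is the case $k=1$, and the general case follows by
induction.

(2): Let $x\in U$. Choose disjoint open neighborhoods
$B_1,\dots,B_n\subset\tilde S$ of the points of $K_x$ on which $\phi$ is
injective. As $K$ is compact,
$$D=J'-\phi\bigl(K-(B_1\cup\dots\cup B_n)\bigr)$$
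is an open neighborhood of $x$ in $J$. For $y\in D$, the set $K_y$ lies in
$B_1\cup\dots\cup B_n$, has at most one point in each $B_j$, and has at
least $n$ points. So it has exactly one point in each $B_j$. Therefore
$D\subset U$, and $B_j\cap\phi^{-1}(D)\subset V$ because $\phi$ is
injective on $B_j$.

(3): By (2) and (F1), $f^k(U)=J$ for some $k\ge1$. Put $Z=J-U$. A point of
$Z$ has at most $d^k-1$ preimages under $f^k$ in $Z$, counted with
multiplicity, and by (1) a point of $U$ has none. Hence (F3) gives
$\mu(Z)\le(1-d^{-k})\mu(Z)$.
\end{proof}

\begin{co}\label{co:word}\
\begin{enumerate}
\item $\tilde\mu(K\cap\phi^{-1}(A))=n\mu(A)$ for every Borel set $A$. In
particular, $\tilde\mu(K)=n$.
\item $n>0$ if and only if $\pi(\Sigma)=J$.
\item If $n>0$, there is a nonempty word $w$ such that
$\tilde\pi(\omega)\in V$ whenever $w$ occurs in $\omega$.
\end{enumerate}
\end{co}

\begin{proof}
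(1): The left side is $\int_A\#K_x\,d\mu(x)$, and $\mu(U)=1$.

(2): The condition $n>0$ says that the compact set $\pi(\Sigma)=\phi(K)$
includes $J'$, which is dense in $J$.

(3): The set $\tilde\pi^{-1}(V)$ is nonempty and open, so it contains all
the sequences beginning with some word $w$. Now use $g_u(V)\subset V$.
\end{proof}

\begin{thm}\label{thm:tile}
Suppose $\phi$ is normal and $\tilde\mu(K)>0$ (equivalently,
$\pi(\Sigma)=J$). Then there is $T\subset\Gamma$ such that
$\bigcup_{t\in T}t(K)=\tilde J$ and $\tilde\mu(t(K)\cap t'(K))=0$ for
distinct $t,t'\in T$. In fact, all these intersections lie in the closed
null set $\phi^{-1}(J-U)$.
\end{thm}

\begin{proof}
Take $w$ as in Corollary \ref{co:word}, of length $p$ say, and put
$$T_k=\{t\in\Gamma\,|\,g_w^k\circ t=g_u\text{ for some }u\in W_{kp}\},
\qquad T=\bigcup_{k\ge1}T_k .$$
Composing on the left with $g_w$ shows that $T_k\subset T_{k+1}$.

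Let $y\in\tilde J$. The points $g_w^k(y)\in\tilde J$ converge to
$\tilde\pi(www\cdots)\in V$. Since $V$ is open in $\tilde J$, we have
$g_w^k(y)\in K$ for some $k\ge1$. By (\ref{eq:self}), $g_w^k(y)=g_u(z)$
with $u\in W_{kp}$ and $z\in K$. Proposition \ref{pro:deck} gives
$t\in T_k$ with $y=t(z)$. Thus $\bigcup_{t\in T}t(K)=\tilde J$.

Now let $t,t'\in T$ and $z,z'\in K$, and suppose that $t(z)=t'(z')$ lies
over $U$. Then $z,z'\in V$. Choose $k$ with $t,t'\in T_k$. Applying
$g_w^k$, we get $g_u(z)=g_{u'}(z')$ for some $u,u'\in W_{kp}$. Hence
$z=z'$ by Proposition \ref{pro:key} (1), and so $t=t'$ because $\Gamma$
acts freely over $U$.
\end{proof}

\begin{thm}\label{thm:mult}
For every lifted system, normal or not, the integer $n=\tilde\mu(K)$ has
the following properties.
\begin{enumerate}
\item $\#\pi^{-1}(x)\ge\#K_x\ge n$ for every $x\in J-P$.
\item $\#\pi^{-1}(x)=\#K_x=n$ for $\mu$-almost every $x$. In particular,
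$n$ depends only on $\pi$, and not on the covering.
\item If $n>0$, then $\#\pi^{-1}\pi(\omega)=n$ for $m$-almost every
$\omega$.
\end{enumerate}
\end{thm}

\begin{proof}
(1): The map $\tilde\pi:\pi^{-1}(x)\to K_x$ is onto.

(2): The set $U_\infty=\bigcap_{k\ge0}f^{-k}(U)$ has full measure, since
$\mu(U)=1$ and $\mu$ is invariant. Let $x\in U_\infty$, and suppose that
$\omega,\omega'\in\pi^{-1}(x)$ have the same image under $\tilde\pi$. By
(\ref{eq:self}), for every $k$ the points $\tilde\pi(\sigma^k\omega)$ and
$\tilde\pi(\sigma^k\omega')$ lie over $f^k(x)$, hence in $V$, and
$$g_{\omega|k}(\tilde\pi(\sigma^k\omega))
=g_{\omega'|k}(\tilde\pi(\sigma^k\omega')).$$
Proposition \ref{pro:key} (1) gives $\omega|k=\omega'|k$. So
$\omega=\omega'$, and $\#\pi^{-1}(x)=\#K_x=n$.

(3): If the word $w$ of Corollary \ref{co:word} occurs infinitely often in
$\omega$, then $f^k(\pi(\omega))=\pi(\sigma^k\omega)\in U$ for all $k$,
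that is, $\pi(\omega)\in U_\infty$. Almost every $\omega$ is of this kind,
because disjoint blocks of symbols are independent.
\end{proof}

\begin{rem}
In \cite{Ka} the attractor is defined under the assumption
$N\supset N^\rho$. For any other invariant subgroup $N$ and $x\in J'$, one
can still define $K_x$ as the set of endpoints of the lifted branches
$\omega\in\pi^{-1}(x)$. This set is an image of $\pi^{-1}(x)$, and it maps
onto the corresponding set for the invariant subgroup $NN^\rho$. So (1) and
(2) of Theorem \ref{thm:mult} hold for it as well.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AH}
L.-X. An and T.-T. He, \emph{Translational self-affine tiles in
$\mathbb R^n$}, preprint (2026), arXiv:2610.16340.

\bibitem{BK}
I. V. Bondarenko and R. V. Kravchenko, \emph{Graph-directed systems and
self-similar measures on limit spaces of self-similar groups}, Adv. Math.
\textbf{226} (2011), 2169--2191; arXiv:1001.2291.

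\bibitem{FLM}
A. Freire, A. Lopes and R. Ma\~n\'e, \emph{An invariant measure for
rational maps}, Bol. Soc. Brasil. Mat. \textbf{14} (1983), 45--62.

\bibitem{Hu}
J. E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math.
J. \textbf{30} (1981), 713--747.

\bibitem{Ka}
A. Kameyama, \emph{Coding and tiling of Julia sets for subhyperbolic
rational maps}, Adv. Math. \textbf{200} (2006), 217--244. Section numbers
refer to arXiv:math/0306354.

\bibitem{Ken}
R. Kenyon, \emph{Self-replicating tilings}, Symbolic dynamics and its
applications, Contemp. Math. \textbf{135}, Amer. Math. Soc., 1992,
239--263.

\bibitem{LW1}
J. C. Lagarias and Y. Wang, \emph{Self-affine tiles in $\mathbb R^n$},
Adv. Math. \textbf{121} (1996), 21--49.

\bibitem{LW2}
J. C. Lagarias and Y. Wang, \emph{Integral self-affine tiles in
$\mathbb R^n$. I. Standard and nonstandard digit sets}, J. London Math.
Soc. (2) \textbf{54} (1996), 161--179.

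\bibitem{LM}
D. Lind and B. Marcus, \emph{An introduction to symbolic dynamics and
coding}, Cambridge University Press, 1995.

\bibitem{Ly}
M. Lyubich, \emph{Entropy properties of rational endomorphisms of the
Riemann sphere}, Ergodic Theory Dynam. Systems \textbf{3} (1983),
351--385.

\bibitem{Mi}
J. Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Ann. of Math.
Stud. \textbf{160}, Princeton University Press, 2006.

\bibitem{Ne}
V. Nekrashevych, \emph{Self-similar groups}, Math. Surveys Monogr.
\textbf{117}, Amer. Math. Soc., 2005.

\bibitem{Pr}
F. Przytycki, \emph{Hausdorff dimension of harmonic measure on the boundary
of an attractive basin for a holomorphic map}, Invent. Math. \textbf{80}
(1985), 161--179.

\end{thebibliography}

\end{document}
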